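# A proof of the Global Attractor Conjecture for stochastic reaction systems on an infinite lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study complex-balanced reaction networks whose molecules react at random and move on $\mathbb Z^d$, with a finite capacity at each site. We prove the counterpart of the Global Attractor Conjecture for these systems. From every spatially ergodic initial law in which all species are present, the process converges to the product measure given by the positive equilibrium of its compatibility class. Nothing is assumed about the linkage classes, the boundary equilibria, the dimension, or the speed of diffusion relative to reaction. Species that differ in a conserved quantity are required to exchange positions at a common rate. Our main tool is a local entropy inequality for the process conditioned on a rare event. It shows that a large region at equilibrium cannot be destroyed quickly and must invade its surroundings. As a special case, the Fredrickson–Andersen one-facilitated model converges to equilibrium from every translation-invariant law that does not charge the blocked state, at every temperature and in every dimension.

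**Key words.** global stability, persistence, chemical reaction systems, complex-balancing, interacting particle systems, relative entropy

**AMS subject classifications.** 60K35, 80A30, 82C22, 92C42

## 1. Introduction

We consider reaction systems that are modeled stochastically and spread over an unbounded region of space. We will show that complex balance drives such a system to its positive equilibrium, however many equilibria the network has on the boundary.

### 1.1. Background and statement of the problem

Horn and Jackson [16] proved that a complex-balanced mass-action system has one positive equilibrium in each compatibility class, and that an entropy function decreases along its trajectories. The Global Attractor Conjecture [15] asserts that this equilibrium attracts the whole positive class. The difficulty is that the entropy stays finite on the boundary, so it does not prevent convergence to an equilibrium at which some species are absent.

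Anderson [1] overcame this difficulty for networks with one linkage class, and Craciun [5] proposed a general proof. In 2026 OpenAI [22] proved persistence and permanence for all weakly reversible systems, and the conjecture was deduced in [19, 24]; see the account in [18]. For the stochastic model, Anderson, Craciun and Kurtz [2] showed that complex balance gives stationary laws of product form. Positive recurrence is now known for all weakly reversible networks [4, 23].

These results concern a single well-stirred vessel. There the stochastic model has no difficulty with the boundary, because weak reversibility makes every communicating class closed. On an infinite lattice the difficulty returns. Each boundary equilibrium gives a stationary product measure, and the density of a species may tend to zero without ever reaching it, as it does for coalescing random walks. The entropy per site is still a Lyapunov function, by an argument that goes back to Holley [13], but it is finite at all of these measures. The natural form of the conjecture in this setting is the following.

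**Global Attractor Conjecture (lattice form).** *Start a complex-balanced reaction system on $\mathbb Z^d$ from a spatially ergodic law in which every species has positive density. Then its law converges to the product measure whose densities are the positive complex-balanced equilibrium of the initial compatibility class.*

The deterministic theorem does not answer this question. At a fixed diffusion rate the densities satisfy no closed equation, and the rare species may gather in clusters.

Earlier results in infinite volume rely on special structure. Ding, Durrett and Liggett [7] proved ergodicity for reversible one-species processes, which are monotone. Neuhauser and Sudbury [21] studied the biased annihilating branching process, which has a duality. The rapid-stirring method of Durrett and Neuhauser [8] compares the process with a partial differential equation, and needs diffusion to be much faster than reaction.

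Without such structure, even the reaction $A\rightleftarrows 2A$ has been an obstacle. One lattice version of it is the Fredrickson–Andersen one-facilitated (FA-1f) model. Its convergence to equilibrium was proved in [3] when the equilibrium density of $A$ is large enough, and is conjectured for every density; see also [12, 20]. We know of no earlier convergence theorem covering all complex-balanced networks in infinite volume.

### 1.2. Results in this paper

We prove the lattice form of the conjecture for every complex-balanced network, every choice of dimension, and every positive diffusion rate (Corollary 4.5). If the network has no conservation laws, the exchange rates may depend arbitrarily on the species. In general, we require a common exchange rate for species that differ in a conserved quantity. The result follows from a theorem on particle systems with a product invariant measure (Theorem 4.4). That theorem also shows that finite reactors relax in a time independent of their size (Corollary 4.6), and it settles the FA-1f conjecture for translation-invariant initial laws (Corollary 5.1).

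The proof never examines the boundary equilibria, and it does not use the deterministic theorem. An infinite system contains, somewhere, a large box that is at equilibrium by chance. Entropy enters a box of radius $r$ only diffusively, so this box survives for a time of order $r^2$. Over that time the surrounding region can dissipate only an amount of order $r^d$. This bound rules out an interface between the positive equilibrium and any other state, so the equilibrium region must grow. We show that its radius doubles forever with positive probability, and ergodicity does the rest.

Several ingredients are adapted from earlier work. Bounding the flux of entropy by its dissipation is due to Holley and Stroock [14] and, on the diffusive scale, to Fritz [9]. Our block estimates are quantitative forms of those of Guo, Papanicolaou and Varadhan [11]. Localized energies are used in a related way for gradient partial differential equations [10]. What we add is an entropy inequality that survives conditioning on rare events and allows degenerate, nonreversible rates, together with the growth argument built on it.

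The theorem has limits. We treat sites of finite capacity, we obtain no rate of convergence, and we leave open the case in which species with different conserved quantities exchange at different rates.

Section 2 gives the definitions. Section 3 proves the local entropy inequality. Section 4 contains the main results and their proofs, and Section 5 gives examples.

## 2. Preliminary concepts and definitions

**Reaction networks.** A network has species $S_1,\dots,S_N$, finitely many complexes $y\in\mathbb Z^N_{\ge0}$, and reactions $y\to y'$ with rate constants $\kappa_{y\to y'}>0$. The vectors $y'-y$ span the stoichiometric subspace $S$, and a *conservation law* is a vector $w\in S^\perp$. The positive compatibility classes are the sets $(x_0+S)\cap\mathbb R^N_{>0}$. A vector $c\in\mathbb R^N_{>0}$ is *complex-balanced* if
$$\sum_{y}\kappa_{y\to y'}\,c^{y}=c^{y'}\sum_{y}\kappa_{y'\to y}\qquad\text{for every complex }y'.$$
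If one such vector exists, the system is called complex-balanced, and each positive class contains exactly one [16].

We assume that every complex contains the same number $m$ of molecules. Any network is brought to this form by padding its complexes with a solvent species, which represents empty space. Padding preserves complex balance, and the only conservation law it adds is the total number of molecules.

**Dynamics.** Fix a capacity $K\ge m$. Each site of $\mathbb Z^d$ has $K$ slots, and each slot holds one molecule. There are two kinds of transitions.

1. Each set of $m$ slots at one site whose content is $y$ undergoes $y\to y'$ at rate $\kappa_{y\to y'}K^{1-m}\prod_i y_i!$. The products are placed in these slots in uniformly random order.
2. Two molecules $S_i$ and $S_j$ at adjacent sites exchange slots at rate $\beta_{ij}=\beta_{ji}>0$.

At a site with $n_i$ molecules of $S_i$, the total rate of $y\to y'$ is the usual mass-action rate $\kappa_{y\to y'}K^{1-m}\prod_i n_i!/(n_i-y_i)!$. Our one assumption on diffusion is the following.

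**(E)** The rates $\beta_{ij}$ have a common value over all pairs $i,j$ such that $w_i\ne w_j$ for some conservation law $w$.

This holds if all the $\beta_{ij}$ are equal. It is vacuous if the total number of molecules is the only conserved quantity.

**Local systems.** We will work in a more general setting. Let $\Sigma$ be a finite set of site states, and let $B_r=[-r,r]^d\cap\mathbb Z^d$.

**Definition 2.1.** A *local system* consists of an integer $R\ge1$ and rates $k(a,b)\ge0$ for distinct patterns $a,b\in\Sigma^{B_R}$. A pair with $k(a,b)>0$ is a *move*. In a configuration $\eta\in\Sigma^{\mathbb Z^d}$, the pattern $a$ on $x+B_R$ is replaced by $b$ at rate $k(a,b)$. We write $L_x$ for the generator of the moves centered at $x$, and $L=\sum_xL_x$.

The process $\eta_t$ is constructed in the usual way from independent Poisson clocks, one for each site and move. Its semigroup is $P_t$, and $\nu P_t$ is its law at time $t$ when the initial law is $\nu$. We call a law *ergodic* if it is invariant and ergodic under translations of $\mathbb Z^d$. If the initial law is ergodic, so is the law of the whole trajectory, since the clocks are independent and identically distributed over the sites.

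### 2.1. Balanced equilibria and conserved quantities

For a probability vector $u$ on $\Sigma$, let $\pi_u$ be the product measure with marginals $u$, and let $u^a=\prod_{z\in B_R}u(a_z)$. We call $u$ *balanced* if $\pi_u$ is invariant for $L_0$. A *charge* is a function $\varphi:\Sigma\to\mathbb R$ such that $\sum_z\varphi(a_z)=\sum_z\varphi(b_z)$ for every move $(a,b)$.

**Definition 2.2.** A local system is *admissible* if it has the following three properties.

- **(B)** There is a strictly positive balanced vector.
- **(M)** There is an $R'$ such that, in any configuration, the states of two adjacent sites can be swapped by at most $R'$ moves centered within distance $R'$ of them.
- **(D)** There is a $\beta>0$ such that every charge satisfies $L\varphi(\eta(0))=\beta\sum_{z\sim0}\big(\varphi(\eta(z))-\varphi(\eta(0))\big)$.

Property (D) is automatic when all charges are constant.

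**Lemma 2.3.** *A complex-balanced lattice reaction system satisfying (E) is an admissible local system with $\Sigma=\{1,\dots,N\}^K$. Its charges are the functions $\varphi(s)=\sum_{j=1}^K w_{s_j}$ with $w\in S^\perp$. If a probability vector $c$ is complex-balanced, then $c^{\otimes K}$ is balanced.*

*Proof.* Let $L_0$ consist of the reactions at $0$ and the exchanges between $0$ and the $d$ unit vectors. Exchanges preserve every law with independent, identically distributed slots. Fix $m$ slots at one site and an arrangement of $y'$ in them. If the slots are independent with law $c$, the probability fluxes into and out of this arrangement are the two sides of the complex-balance equation, each multiplied by $K^{1-m}\prod_iy'_i!$. Multiples of a complex-balanced vector are complex-balanced, because all complexes have $m$ molecules. This gives (B). Property (M) holds because $K$ exchanges swap two sites.

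Let $\varphi$ be a charge. Invariance under exchanges says that the change in $\varphi$ on replacing $S_i$ by $S_j$ in one slot depends only on $i$ and $j$. Hence $\varphi(s)=\sum_jw_{s_j}$ for some $w$, and invariance under reactions says that $w\in S^\perp$. Conversely, every such function is a charge. Reactions do not change the charge of a site, and by (E) all exchanges that do change it have the same rate. This gives (D). ∎

Given a positive balanced vector $c$, define
$$V(u)=\sum_s u(s)\ln\frac{u(s)}{c(s)},\qquad \psi_{ab}(u)=\frac{u^a}{c^a}-\frac{u^b}{c^b}.$$
Let the components of $\Phi:\Sigma\to\mathbb R^j$ form a basis of the charges with mean zero under $c$, and put
$$q(u)=\sum_su(s)\Phi(s),\qquad \Psi(u)=|q(u)|^2+\sum_{\text{moves }(a,b)}\psi_{ab}(u)^2 .$$
The next lemma is the Horn–Jackson theory for local systems. It is all that we need to know about equilibria.

**Lemma 2.4.** *Assume (B).*

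*(i) For each positive probability vector $u$, exactly one positive balanced vector gives every charge the same mean as $u$ does.*

*(ii) There are $\rho,C>0$ such that $|u-c|^2\le C\,\Psi(u)$ for all probability vectors $u$ with $|u-c|\le2\rho$.*

*Proof.* The finite chain with rates $k$ has a stationary law of full support, so its communicating classes are closed. A positive vector $v$ is therefore balanced exactly when $v^a/c^a$ is constant on each class, that is, when $\ln(v/c)$ is a charge.

Minimize $V$ over the probability vectors with the same charge means as $u$. The minimizer $v$ is positive, since $V$ has infinite slope at the boundary, and the Lagrange condition says that $\ln(v/c)$ is a charge. If $v'$ is another solution, then $\sum_s(v-v')\ln(v/v')=0$, so $v=v'$.

For (ii), write $u=c(1+h)$. Then $\psi_{ab}(u)=\sum_z h(a_z)-\sum_zh(b_z)+O(|h|^2)$. If all these linear parts vanish, then $h$ is a charge with mean zero under $c$. If also $q(u)=0$, then $\sum_sc(s)h(s)^2=0$. Thus the quadratic part of $\Psi$ at $c$ is positive definite. ∎

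From now on we fix an admissible system and a positive balanced vector $c$, and write $\pi=\pi_c$. Constants $C$ depend only on the system and on $c$, and may change from line to line.

## 3. Projected laws and their entropy

We will follow the projections of the law of the process onto large boxes. A projection does not evolve autonomously, so we must bound the entropy that it receives from outside.

### 3.1. Entropy and dissipation

Let $k_x(\eta,\eta')$ be the rate at which $L_x$ takes $\eta$ to $\eta'$. We write
$$\langle F\rangle_x=\sum_{\eta'}k_x(\eta,\eta')F(\eta,\eta'),\qquad\nabla g=g(\eta')-g(\eta),$$
so that $L_xg=\langle\nabla g\rangle_x$.

For a law $\nu$ and a finite set $\Lambda$, let $f_\Lambda$ be the density of the marginal of $\nu$ on $\Lambda$ with respect to that of $\pi$. Define
$$H_\Lambda(\nu)=\pi(f_\Lambda\ln f_\Lambda),\qquad \mathcal D_{x,\Lambda}(\nu)=\tfrac12\pi\big(\langle(\nabla\sqrt{f_\Lambda})^2\rangle_x\big)\quad\text{for }x+B_R\subset\Lambda .$$
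Let $\mathcal D_\Lambda=\sum_x\mathcal D_{x,\Lambda}$, and write $H_r$ and $\mathcal D_r$ when $\Lambda=B_r$. Since $\pi$ is invariant for $L_x$, we have $\mathcal D_{x,\Lambda}=-\pi(\sqrt{f_\Lambda}\,L_x\sqrt{f_\Lambda})$. By convexity, $H_\Lambda$ and $\mathcal D_{x,\Lambda}$ are nondecreasing in $\Lambda$. Also $H_\Lambda\le C|\Lambda|$ and $\mathcal D_{x,\Lambda}\le C$.

### 3.2. The local entropy inequality

**Lemma 3.1.** *Let $\nu$ be any law, and let $F$ be an event depending on finitely many sites, with $p=\nu P_T(F)>0$. Let $\tilde\nu_t$ be the law of $\eta_t$ given $\eta_T\in F$. For $r\ge4R$ and $0\le s\le t\le T$,*
$$H_r(\tilde\nu_t)+\int_s^t\mathcal D_r(\tilde\nu_v)\,dv\le H_{2r}(\tilde\nu_s)+C(t-s)r^{d-2}+C\ln\frac1p .$$

*Proof.* To make all densities positive, replace $\nu$ by $(1-\epsilon)\nu+\epsilon\pi$ and $1_F$ by $1_F+\epsilon$. We let $\epsilon\to0$ at the end, when every term converges by continuity and bounded convergence.

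Put $h_t=P_{T-t}(1_F+\epsilon)$ and $p=\nu(h_0)$, so that $\tilde\nu_t=h_t\cdot\nu P_t/p$. The oscillations of $h_t$ at the various sites are summable, and $L$ acts on such functions by its defining formula [17, Theorem I.3.9]. With $\vartheta=h_t(\eta')/h_t(\eta)$, every local function $g$ therefore satisfies
$$\frac d{dt}\tilde\nu_t(g)=\sum_x\tilde\nu_t\big(\langle\vartheta\nabla g\rangle_x\big).$$
Let $I_x=\tilde\nu_t(\langle\vartheta\ln\vartheta-\vartheta+1\rangle_x)\ge0$. Differentiation gives $\frac d{dt}\nu P_t(h_t\ln h_t)=p\sum_xI_x$. By Jensen's inequality,
$$\int_0^T\sum_xI_x\,dt\le\ln\frac1p+o(1)\qquad(\epsilon\to0).\tag{3.1}$$

Let $M=\lfloor r/2R\rfloor\ge2$ and $\Lambda_n=B_{r+2Rn}$ for $0\le n\le M$. Let $f_n$ be the density of $\tilde\nu_t$ on $\Lambda_n$, and $G_n=\ln f_n$. Then
$$\frac d{dt}H_{\Lambda_n}=\sum_xJ_{x,n},\qquad J_{x,n}=\tilde\nu_t\big(\langle\vartheta\nabla G_n\rangle_x\big).$$
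For $\lambda>0$, Young's inequality gives $\lambda\vartheta \xi\le(\vartheta\ln\vartheta-\vartheta+1)+e^{\lambda \xi}-1$ for all real $\xi$. Hence
$$J_{x,n}\le\lambda^{-1}I_x+\lambda^{-1}\tilde\nu_t\big(\langle e^{\lambda\nabla G_n}-1\rangle_x\big).\tag{3.2}$$
If $x+B_R\subset\Lambda_n$, the choice $\lambda=1/2$ yields
$$J_{x,n}\le2I_x-2\mathcal D_{x,\Lambda_n}.\tag{3.3}$$

Now suppose that $x+B_R$ meets both $\Lambda_n$ and its complement. We call $x$ a boundary point for $n$, and claim that
$$J_{x,n}\le MI_x+C\sqrt{\mathcal D_{x,\Lambda_{n+1}}}+C/M.\tag{3.4}$$
Let $f$ be the density of $\tilde\nu_t$ on $\Lambda_n\cup(x+B_R)\subset\Lambda_{n+1}$. Only boundedly many sites have been added, so $f\le Cf_n$. Let $f_*(\eta)$ be the minimum of $f$ over the communicating class of $\eta$ under $L_x$. These classes are closed and of bounded size, so
$$\pi(f_*L_xG_n)=0,\qquad\pi\big((\sqrt f-\sqrt{f_*})^2\big)\le C\mathcal D_{x,\Lambda_{n+1}} .$$
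Take $\lambda=1/M$ in (3.2), and split $f=(f-f_*)+f_*$.

For the first part, we use
$$\lambda^{-1}(e^{\lambda\nabla G_n}-1)\le2\sqrt{f_n(\eta')/f_n(\eta)},\qquad f-f_*\le C\sqrt{f_n}\,(\sqrt f-\sqrt{f_*}).$$
Since $\pi(\langle f_n(\eta')\rangle_x)\le C$, the Cauchy–Schwarz inequality bounds this part by $C\sqrt{\mathcal D_{x,\Lambda_{n+1}}}$.

In the second part we may subtract the linear term, because $\pi(f_*L_xG_n)=0$. What remains is at most
$$\lambda\,\pi\big(\langle f_*\,(\nabla G_n)^2e^{|\nabla G_n|/2}\rangle_x\big).$$
For every move,
$$f_*\le C\min\{f_n(\eta),f_n(\eta')\}\le C\big(f_n(\eta)+f_n(\eta')\big)e^{-|\nabla G_n|}.$$
So the second part is at most $C\lambda$, and (3.4) follows.

Finally we average over $n$. Put $A_n=(1-n/M)^2$ and $a_n=A_n-A_{n+1}$ for $0\le n<M$. Then $\sum_na_n=1$ and $a_n\le2/M$. Moreover $a_n^2\le9A_{n+1}/M^2$ for $n\le M-2$, and $a_{M-1}=M^{-2}$. Consequently, for a boundary point,
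$$Ca_n\sqrt{\mathcal D_{x,\Lambda_{n+1}}}\le A_{n+1}\mathcal D_{x,\Lambda_{n+1}}+\frac{C'}{M^2}\le\sum_{n<j<M}a_j\mathcal D_{x,\Lambda_j}+\frac{C'}{M^2}.$$
Each $x$ is a boundary point for at most one $n$, and there are at most $Cr^d$ such points. Combining (3.3) and (3.4) gives
$$\frac d{dt}\sum_na_nH_{\Lambda_n}\le-\sum_na_n\mathcal D_{\Lambda_n}+Cr^{d-2}+4\sum_xI_x .$$
Integrate, and use (3.1) and the inclusions $B_r\subset\Lambda_n\subset B_{2r}$. ∎

**Definition 3.2.** A law is *$(r,\varepsilon)$-flat* if its density on $B_r$ with respect to $\pi$ is at most $e^{\varepsilon r^d}$.

Flatness imposes no condition outside $B_r$. The next lemma says that a flat region stays close to equilibrium for a time of order $r^2$, whatever surrounds it.

**Lemma 3.3.** *There is a constant $C_1$ with the following property. Let $\nu$ be $(r,\varepsilon)$-flat, with $r\ge8R$. Let $A$ be an event depending on $B_{r/2}$, with $\pi(A)\le e^{-3\varepsilon r^d}$. Then*
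$$\nu P_t(A)\le e^{-\varepsilon r^d/C_1}\qquad\text{for }0\le t\le\varepsilon r^2/C_1 .$$

*Proof.* Suppose $p=\nu P_t(A)>0$, and condition on $\eta_t\in A$. Since $\tilde\nu_0\le\nu/p$, we have $H_r(\tilde\nu_0)\le\varepsilon r^d+\ln(1/p)$. Since $\tilde\nu_t$ is supported on $A$, we have $H_{r/2}(\tilde\nu_t)\ge3\varepsilon r^d$. Lemma 3.1 at radius $r/2$ gives
$$3\varepsilon r^d\le\varepsilon r^d+Ctr^{d-2}+C\ln(1/p),$$
and the claim follows with $C_1=C$. ∎

## 4. Main results

Section 4.1 describes laws with small dissipation. Section 4.2 shows that a flat region doubles its radius, and Section 4.3 proves the main theorem.

### 4.1. Partitioning the lattice into blocks

Let $r$ be large and let $2R+1\le\ell\le r$. The *blocks* are the cubes $\ell i+\{0,\dots,\ell-1\}^d$, with $i\in\mathbb Z^d$. Let $\mathcal I$ be the set of blocks that meet $B_{4r}$. Their union $U$ is a cube in $B_{5r}$. We write $\operatorname{Av}_Q$ for the average over $Q\in\mathcal I$, and $u_Q$ for the empirical distribution of the site states in $Q$.

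**Lemma 4.1.** *Let $\nu$ be any law and put $\delta=r^{-d}\mathcal D_{6r}(\nu)$.*

*(a) For every move $(a,b)$,*
$$\operatorname{Av}_Q\nu\big(\psi_{ab}(u_Q)^2\big)\le C\big(\ell^{1+d/2}\delta^{1/2}+\ell^{-d}\big).$$

*(b) For every $z\in\ell\mathbb Z^d$,*
$$|\mathcal I|^{-1}\sum_{Q:\ Q,\,Q+z\in\mathcal I}\nu\big(|u_Q-u_{Q+z}|^2\big)\le C\big(|z|^2\delta+\ell^{-d}\big).$$

*(c) The entropy on $U$ satisfies*
$$r^{-d}H_U(\nu)\le C\big(\ell^{3d+2}\delta+\ell^{-d}\ln\ell+\operatorname{Av}_Q\nu(V(u_Q))\big).$$

*Proof.* Let $f$ be the density of $\nu$ on $B_{6r}$. Let $\eta^{xy}$ be $\eta$ with the states at $x$ and $y$ swapped, and put
$$X_{xy}=\pi\big((\sqrt{f(\eta^{xy})}-\sqrt{f(\eta)})^2\big).$$
For adjacent $x,y\in U$, expand the difference along the sequence of moves given by (M). All configurations in that sequence agree outside a bounded set. Hence $X_{xy}$ is at most $C$ times the sum of $\mathcal D_{z,B_{6r}}$ over $z$ within distance $R'$ of the pair. If $\mathcal D_Q$ is the corresponding sum over $z$ within distance $R'$ of $Q$, then
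$$\sum_{e\subset Q}X_e\le C\mathcal D_Q,\qquad\sum_{Q\in\mathcal I}\mathcal D_Q+\sum_{e\subset U}X_e\le Cr^d\delta,\tag{4.1}$$
where $e$ runs over edges. The measure $\pi$ is invariant under permutations of sites. So if a permutation $\tau$ is a product of swaps along the edges $e_1,\dots,e_n$, then
$$\big\|\sqrt{f(\eta\circ\tau)}-\sqrt{f(\eta)}\big\|_{L^2(\pi)}\le\sum_{i=1}^nX_{e_i}^{1/2}.\tag{4.2}$$
Two sites joined by a path can be swapped using each edge of the path at most twice.

(a) Let $\iota:B_R\to Q$ be injective. Let $1_{\iota,a}$ indicate that $\eta\circ\iota=a$, and let $\eta^{\iota,b}$ be $\eta$ with the pattern $b$ written at these sites. At most $C\ell$ adjacent swaps in $Q$ carry $\iota$ to a translate of $B_R$. Perform these swaps, make the move $(a,b)$, and undo the swaps. By (4.1) and (4.2),
$$\pi\big(1_{\iota,a}(\sqrt{f(\eta^{\iota,b})}-\sqrt{f(\eta)})^2\big)\le C\ell^2\mathcal D_Q .$$
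The function $g=\psi_{ab}(u_Q)$ is bounded, and it changes by at most $C\ell^{-d}$ when $\eta$ is replaced by $\eta^{\iota,b}$. Also
$$\nu(g1_{\iota,b})/c^b=\pi\big(1_{\iota,a}\,(fg)(\eta^{\iota,b})\big)/c^a .$$
The Cauchy–Schwarz inequality now gives
$$\big|\nu(g1_{\iota,a})/c^a-\nu(g1_{\iota,b})/c^b\big|\le C\big(\ell\sqrt{\mathcal D_Q}+\ell^{-d}\big).$$
The average of $1_{\iota,a}$ over $\iota$ is $u_Q^a+O(\ell^{-d})$, and likewise for $b$. Thus $\nu(g^2)\le C(\ell\sqrt{\mathcal D_Q}+\ell^{-d})$. Average over $Q$ and use (4.1).

(b) Let $z\neq0$, fix $s\in\Sigma$, and put
$$\chi_x=1_{\{\eta(x)=s\}}-1_{\{\eta(x+z)=s\}},\qquad g=u_Q(s)-u_{Q+z}(s)=\ell^{-d}\sum_{x\in Q}\chi_x .$$
Swapping $x$ and $x+z$ reverses the sign of $\chi_x$ and changes $g$ by at most $2\ell^{-d}$. Therefore
$$2\nu(g\chi_x)\le\pi\big(g\chi_x(f(\eta)-f(\eta^{x,x+z}))\big)+2\ell^{-d}\le X_{x,x+z}^{1/2}\big(4\nu(g^2)+C\ell^{-d}\big)^{1/2}+2\ell^{-d}.$$
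Averaging over $x\in Q$ and absorbing $\nu(g^2)$ on the left gives
$$\nu(g^2)\le C\ell^{-d}\Big(1+\sum_{x\in Q}X_{x,x+z}\Big).$$
Join each $x$ to $x+z$ by a translate of one fixed shortest path. By (4.1) and (4.2), the sum of $X_{x,x+z}$ over all $x$ with $x,x+z\in U$ is at most $C|z|^2r^d\delta$. This proves (b).

(c) Let $\mathbf u=(u_Q)_{Q\in\mathcal I}$. By the chain rule, $H_U(\nu)$ is the relative entropy of the law of $\mathbf u$ plus the mean conditional relative entr given $\mathbf u$. The standard lower bound for multinomial probabilities is
$$\pi(u_Q=u)\ge(\ell^d+1)^{-|\Sigma|}e^{-\ell^dV(u)}$$
for each possible value $u$. So the first term is at most $\sum_Q\big(\ell^d\nu(V(u_Q))+C\ln\ell\big)$.

Given $\mathbf u$, the measure $\pi$ is a product over the blocks of uniform measures on the arrangements of each block. Entropy is subadditive for product measures,, so the second term is at most a sum of one-block conditional entropies. For a probability measure $\omega$ on a finite set with smallest atom $\omega_*$,
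$$\operatorname{Ent}_\omega(g^2)\le C\big(1+\ln(1/\omega_*)\big)\operatorname{Var}_\omega(g);$$
see [6, Appendix]. Here $\ln(1/\omega_*)\le C\ell^d$.

The conditional variance of $\sqrt{f_U}$ in $Q$ is half its mean squared change under a uniformly random permutation of $Q$. Every such permutation is a product of at most $C\ell^{d+1}$ adjacent swaps. By (4.2) and convexity, the mean of this variance is at most $C\ell^{2d+2}\sum_{e\subset Q}X_e$. The second term is therefore at most $C\ell^{3d+2}r^d\delta$. ∎

### 4.2. Growth of an equilibrium region

In this subsection $\ell=\lceil r^{1/(3d)}\rceil$. Call a block *active* if $|u_Q-c|\le\rho$, with $\rho$ as in Lemma 2.4. Let $A_r$ be the event that at least half of the blocks contained in $B_{r/2}$ are inactive. Under $\pi$ the blocks are independent, and each is inactive with probability exponentially small in $\ell^d$. Hence there is a $\gamma>0$ such that $\pi(A_r)\le e^{-\gamma r^d}$ for all large $r$.

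**Lemma 4.2.** *Let $0<\varepsilon\le\gamma/3$. There are $0<\theta\le\min\{1,\varepsilon/C_1\}$ and $\sigma>0$ such that the following holds for all large $r$. Put $T=\theta r^2$. Suppose that $\nu$ is $(r,\varepsilon)$-flat and that*
$$\nu P_t\big(|q(u_Q)|>\sigma\big)\le r^{-1/4}\qquad\text{for all }Q\in\mathcal I,\ \ T/2\le t\le T.\tag{4.3}$$
*Then there is an event $F$ with $\nu P_T(F)<r^{-1/6}$ such that $\nu P_T$, conditioned on the complement of $F$, is $(2r,\varepsilon)$-flat.*

*Proof.* We will choose $\theta$, then an integer $n$, and then $\sigma$. The constants $C$ do not depend on these choices. Terms written $o(1)$ tend to zero as $r\to\infty$ with the choices fixed, uniformly in $\nu$.

Let $F$ be the event that the density of $\nu P_T$ on $B_{2r}$ exceeds $\frac12e^{\varepsilon(2r)^d}$. It suffices to show that $p=\nu P_T(F)<r^{-1/6}$. Suppose not, and let $\tilde\nu_t$ be the law of $\eta_t$ given $\eta_T\in F$. Then
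$$H_{2r}(\tilde\nu_T)\ge\varepsilon(2r)^d-\ln2 .\tag{4.4}$$
We will bound this entropy from above.

By Lemma 3.1 and the bound $H_{12r}\le Cr^d$, we have $\int_0^T\mathcal D_{6r}(\tilde\nu_t)\,dt\le Cr^d$. Fix a time $t\in[T/2,T]$ at which
$$\delta=r^{-d}\mathcal D_{6r}(\tilde\nu_t)\le\frac{C}{\theta r^2}.\tag{4.5}$$
Our choice of $\ell$ makes both $\ell^{1+d/2}\delta^{1/2}$ and $\ell^{3d+2}\delta$ equal to $o(1)$.

Note that $\tilde\nu_t\le r^{1/6}\nu P_t$. Lemma 3.3 therefore gives $\tilde\nu_t(A_r)=o(1)$. Likewise (4.3) gives $\tilde\nu_t(|q(u_Q)|^2)\le\sigma^2+o(1)$. With Lemma 4.1(a), we obtain
$$\operatorname{Av}_Q\tilde\nu_t\big(\Psi(u_Q)\big)\le\sigma^2+o(1).\tag{4.6}$$

Next we show that active and inactive blocks cannot coexist. Let $\chi_Q$ be the indicator that $Q$ is active. Suppose that $Q$ is active and $Q'$ is not. Then either $|u_Q-u_{Q'}|\ge\rho$, or $\rho<|u_{Q'}-c|\le2\rho$. By Lemma 2.4(ii),
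$$|\chi_Q-\chi_{Q'}|\le C\big(|u_Q-u_{Q'}|^2+\Psi(u_Q)+\Psi(u_{Q'})\big).\tag{4.7}$$

Fix a difference $z$ between two blocks of $\mathcal I$. Write it as a sum of $n$ vectors in $\ell\mathbb Z^d$, each of length at most $Cr/n$, whose partial sums are monotone in every coordinate. If $Q$ and $Q+z$ belong to $\mathcal I$, then so do all the intermediate blocks. Apply (4.7) to each of the $n$ steps, and sum over $Q$ and then over $z$. Lemma 4.1(b), (4.5) and (4.6) give
$$\operatorname{Av}_{Q}\operatorname{Av}_{Q'}\tilde\nu_t\big(|\chi_Q-\chi_{Q'}|\big)\le Cn\Big(\frac{r^2\delta}{n^2}+\sigma^2\Big)+o(1)\le C\Big(\frac1{\theta n}+n\sigma^2\Big)+o(1).\tag{4.8}$$

Outside $A_r$, a fixed positive fraction of the blocks in $\mathcal I$ are active. Therefore
$$\operatorname{Av}_Q(1-\chi_Q)\le1_{A_r}+C\operatorname{Av}_Q\operatorname{Av}_{Q'}|\chi_Q-\chi_{Q'}| .$$
Since $V(u)\le C|u-c|^2$, Lemma 2.4(ii) also gives $V(u_Q)\le C(1-\chi_Q)+C\Psi(u_Q)$. It follows from (4.6), (4.8) and Lemma 4.1(c) that
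$$r^{-d}H_{4r}(\tilde\nu_t)\le C\Big(\frac1{\theta n}+n\sigma^2\Big)+o(1).$$
Apply Lemma 3.1 once more, from time $t$ to time $T$, to get
$$r^{-d}H_{2r}(\tilde\nu_T)\le C\Big(\theta+\frac1{\theta n}+n\sigma^2\Big)+o(1).$$
Choose $\theta$ small, then $n$ large, and then $\sigma$ small, so that the first term on the right is at most $\varepsilon/2$. For large $r$ this contradicts (4.4). ∎

To iterate Lemma 4.2 we need a flat region to start from, and we need (4.3) at every scale. The next lemma supplies both. It contains the only use of (D), apart from the conservation of mean charges.

**Lemma 4.3.** *Let $\mu_0$ be ergodic. Suppose that each state has positive probability under $\mu_0$, and that $\mu_0(\Phi(\eta(0)))=0$. Put $\mu=\mu_0P_1$, and fix $\Gamma,\theta,\sigma>0$. For all large $r$ there is a law $\nu\ll\mu$, with density at most $2$ on $B_r$, such that*
$$\nu P_t\big(|q(u_Q)|>\sigma\big)\le\frac{C}{\sigma^2|Q|}\qquad\text{for all }t\ge\theta r^2/2\text{ and all cubes }Q\subset B_{\Gamma\sqrt t}.$$

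*Proof.* The law $\mu$ is ergodic, gives each state positive probability, and has $\mu(\Phi(\eta(0)))=0$ by (D).

We first show that the image of $\mu$ under any permutation of finitely many sites is absolutely continuous with respect to $\mu$. Add one extra ring, at a uniform time in $(0,1)$, to the clock of a move centered at $x$. The resulting law of the clocks is absolutely continuous with respect to the original one. With positive conditional probability, the extra ring comes after all other rings in $(0,1)$ that involve $x+B_R$. In that case its only effect is to apply the move to $\eta_1$, if the move is allowed. Thus applying an allowed move to a sample of $\mu$ almost surely avoids any given $\mu$-null set. The claim follows from (M).

Take independent configurations $\eta\sim\mu$ and $\xi\sim\pi$, and enumerate $B_r$ as $x_1,x_2,\dots$. Every state occurs infinitely often in $\eta$. We can therefore choose sites $z_j$ with
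$$\eta(z_j)=\xi(x_j),\qquad |z_1|_\infty>r,\qquad |z_{j+1}|_\infty\ge2|z_j|_\infty .$$
Let $\zeta$ be obtained from $\eta$ by swapping each $x_j$ with $z_j$. Then $\zeta=\xi$ on $B_r$. There are only countably many finite permutations, so the law of $\zeta$ is absolutely continuous with respect to $\mu$.

Define
$$\Delta_r(\zeta)=\sup_{s\ge r}\ \max_{P\subset B_s}\ s^{-d}\Big|\sum_{z\in P}\Phi(\zeta(z))\Big|,$$
where $P$ runs over lattice rectangles. By the pointwise ergodic theorem, $\Delta_r(\eta)$ and $\Delta_r(\xi)$ tend to zero almost surely. Indeed, the theorem applies to rectangles of fixed proportions with a corner at the origin, and general rectangles are approximated from finitely many of these by inclusion–exclusion. At most $C\ln s$ of the sites $z_j$ lie in $B_s$, so
$$\Delta_r(\zeta)\le2\Delta_r(\eta)+\Delta_r(\xi)+C\sup_{s\ge r}s^{-d}\ln s .$$
Hence $\Delta_r(\zeta)\to0$ in probability.

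Let $p_t$ be the kernel of the random walk that jumps to each neighbor at rate $\beta$. By (D), the mean of $\Phi(\eta_t(x))$ for the process started from $\zeta$ is
$$\bar q(t,x)=\sum_zp_t(x-z)\Phi(\zeta(z)).$$
The kernel is a product of one-dimensional unimodal kernels. It is therefore a positive mixture of indicators of rectangles, with total weight $p_t(0)\le Ct^{-d/2}$. Let $t\ge\theta r^2/2$ and $x\in B_{\Gamma\sqrt t}$. Truncate the sum to $B_{\Gamma'\sqrt t}$, where $\Gamma'\ge\sqrt{2/\theta}$ is so large that the omitted part is at most $\sigma/4$. This gives
$$|\bar q(t,x)|\le\sigma/4+C\Gamma'^{\,d}\Delta_r(\zeta).$$
For large $r$, the right side is at most $\sigma/2$ with probability at least $1/2$. Let $\nu$ be the law of $\zeta$ conditioned on this event.

It remains to bound the variance of $q(u_Q)$ given the initial configuration. Put $g_s=p_s*(1_Q/|Q|)$. By (D), the process $\sum_zg_{t-s}(z)\Phi(\eta_s(z))$ is a martingale for $0\le s\le t$, and its final value is $q(u_Q)$.

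Each move conserves the total of $\Phi$ on the sites it involves. So the quadratic variation grows at rate at most $C\mathcal E(g_{t-s})$, where $\mathcal E(g)=\sum_{z\sim z'}(g(z)-g(z'))^2$ is a sum over edges. Since $\frac d{ds}\|g_s\|_2^2=-2\beta\mathcal E(g_s)$, the variance is at most $C\|g_0\|_2^2=C/|Q|$. Chebyshev's inequality completes the proof. ∎

### 4.3. The Global Attractor Conjecture on the lattice

**Theorem 4.4.** *Consider an admissible local system on $\mathbb Z^d$, with $d\ge1$. Let $\mu$ be an ergodic law such that, for some $t_0\ge0$, each site state has positive probability under $\mu P_{t_0}$. Let $c$ be the positive balanced vector that gives every charge the same mean as $\mu$ does. Then $\mu P_t\to\pi_c$ weakly as $t\to\infty$.*

*Proof.* Mean charges are conserved by (D), so $c$ exists and is unique by Lemma 2.4(i). We use it as the reference vector. After replacing $\mu$ by $\mu P_{t_0+1}$, we may apply Lemma 4.3 to $\mu$.

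Fix a local function $g$ and a number $\alpha>0$. Let $\bar g_r$ be the average of the translates of $g$ by the points of $B_{r/4}$, and put
$$A'_r=\{|\bar g_r-\pi(g)|>\alpha\}.$$
For large $r$, this event depends only on $B_{r/2}$, and the bounded differences inequality gives $\pi(A'_r)\le e^{-\gamma'r^d}$ for some $\gamma'>0$. Put $\varepsilon=\min\{\gamma,\gamma'\}/3$, and take $\theta$ and $\sigma$ from Lemma 4.2. For a large $r_0$, define
$$r_k=2^kr_0,\qquad T_k=\theta(r_0^2+\dots+r_{k-1}^2),\qquad T_0=0 .$$
Let $\nu^0\ll\mu$ be the law given by Lemma 4.3 with $r=r_0$ and $\Gamma=5\sqrt{2/\theta}$. It is $(r_0,\varepsilon)$-flat. Write $\mathbb P$ for the law of the process started from $\nu^0$.

We construct decreasing events $\mathcal G_k$, determined by the process up to time $T_k$, with two properties:

1. $\mathbb P(\mathcal G_k)\ge\prod_{j<k}(1-r_j^{-1/6})$, which is at least $1/2$ when $r_0$ is large.
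2. The law $\nu^k$ of $\eta_{T_k}$ given $\mathcal G_k$ is $(r_k,\varepsilon)$-flat.

Let $\mathcal G_0$ be the sure event, and suppose that $\mathcal G_k$ has been constructed. By the Markov property, $\nu^kP_s\le2\nu^0P_{T_k+s}$. If $s\ge\theta r_k^2/2$, then $B_{5r_k}\subset B_{\Gamma\sqrt{T_k+s}}$. The blocks at scale $r_k$ have at least $r_k^{1/3}$ sites. So for each block $Q\in\mathcal I$ at this scale, Lemma 4.3 gives
$$\nu^kP_s\big(|q(u_Q)|>\sigma\big)\le C\sigma^{-2}r_k^{-1/3}\le r_k^{-1/4},$$
provided $r_0$ is large. This is (4.3). Lemma 4.2 now supplies an event $F$, and $\mathcal G_{k+1}=\mathcal G_k\cap\{\eta_{T_{k+1}}\notin F\}$ has both properties. The event $\mathcal G=\bigcap_k\mathcal G_k$ has probability at least $1/2$.

Let $t_j\to\infty$, and define $k(j)$ by $T_{k(j)}\le t_j<T_{k(j)+1}$. Passing to a subsequence, we may assume that $k(j)$ is strictly increasing. Put $s_j=r_{k(j)}$. By Lemma 3.3,
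$$\mathbb P\big(\mathcal G_{k(j)}\cap\{\eta_{t_j}\in A'_{s_j}\}\big)\le e^{-\varepsilon s_j^d/C_1}.$$
These probabilities are summable. By the Borel–Cantelli lemma, the event
$$\mathcal A=\Big\{\limsup_{j\to\infty}\big|\bar g_{s_j}(\eta_{t_j})-\pi(g)\big|\le\alpha\Big\}$$
occurs almost surely on $\mathcal G$.

Since $\nu^0\ll\mu$, the event $\mathcal A$ also has positive probability for the process started from $\mu$. That process is ergodic, and $\mathcal A$ is invariant under translations of $\mathbb Z^d$, so the probability is one. The expectation of $\bar g_{s_j}(\eta_{t_j})$ is $\mu P_{t_j}(g)$. Fatou's lemma therefore gives
$$\limsup_{j\to\infty}|\mu P_{t_j}(g)-\pi(g)|\le\alpha .$$
Every sequence of times tending to infinity has such a subsequence, and $\alpha$ and $g$ were arbitrary. ∎

We can now prove the conjecture stated in Section 1.1, under assumption (E).

**Corollary 4.5.** *Consider a complex-balanced lattice reaction system satisfying (E), with any $d\ge1$ and $K\ge m$. Let $\mu$ be an ergodic law whose vector of species densities $x_0$ is strictly positive. Let $c$ be the complex-balanced equilibrium in the positive compatibility class of $x_0$. Then $\mu P_t$ converges weakly to the law under which all slots are independent with distribution $c$. In particular, the density of each species $S_i$ converges to $c_i>0$.*

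*Proof.* The system is admissible by Lemma 2.3. Almost surely each species occurs infinitely often, so finitely many exchanges can produce any state at the origin. Each state therefore has positive probability at time $1$. Since $c-x_0\in S$, the vector $c$ is a probability vector, and $c^{\otimes K}$ is balanced and gives each charge the same mean as $\mu$. Apply Theorem 4.4. ∎

The next corollary concerns finite reactors. It says that the time needed to relax does not grow with the size of the reactor.

**Corollary 4.6.** *Run an admissible system on the torus $(\mathbb Z/n\mathbb Z)^d$ from $\pi_u$, where $u$ is strictly positive. Let $\nu^n_t$ be its law, and let $c$ be the positive balanced vector with the same charge means as $u$. Then the relative entropy $H$ with respect to $\pi_c$ satisfies*
$$\lim_{t\to\infty}\ \limsup_{n\to\infty}\ \sup_{s\ge t}\ n^{-d}H(\nu^n_s)=0 .$$

*Proof.* The torus has no boundary points, so (3.3) without conditioning gives $\frac d{ds}H\le-2\mathcal D$. Thus $H$ is nonincreasing, and $\mathcal D\le Cn^d/t$ at some time in $[t/2,t]$.

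Fix $\ell$, and cover all but $O(\ell n^{d-1})$ sites by blocks. Each uncovered site adds at most $C$ to the entropy. The proof of Lemma 4.1(c) and translation invariance give
$$n^{-d}H(\nu^n_t)\le C\Big(\frac{\ell^{3d+2}}t+\frac{\ln\ell}{\ell^d}+\frac\ell n+\sup_{t/2\le s\le t}\nu^n_s\big(V(u_Q)\big)\Big).$$
As $n\to\infty$, local expectations converge to those on $\mathbb Z^d$, uniformly on bounded time intervals. As $t\to\infty$, Theorem 4.4 shows that the last term tends to $\pi_c(V(u_Q))\le C\ell^{-d}$. Finally let $\ell\to\infty$. ∎

## 5. Examples

Consider first the network used as an illustration in [1], padded with a solvent $S_0$:
$$S_0+S_1+S_2\ \to\ 3S_1\ \to\ 2S_1+S_3\ \to\ S_0+2S_2\ \to\ S_0+S_1+S_2 .$$
It is weakly reversible and has deficiency zero, so it is complex-balanced for all rate constants. Every mixture of $S_0$ and $S_3$ is a boundary equilibrium, so the lattice system has a continuum of stationary laws in which nothing reacts. The rank is three, and only the total number of molecules is conserved. Corollary 4.5 therefore applies for all rate constants and all positive exchange rates. Every ergodic law containing the four species converges to the positive equilibrium.

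The network
$$A+B\rightleftarrows2A,\qquad A+C\rightleftarrows A+D$$
has two linkage classes, two independent conservation laws, and deficiency zero. The closure of each positive class contains a segment of equilibria at which the catalyst $A$ is absent. With a common exchange rate, however slow, Corollary 4.5 shows that the catalyst survives and that the system reaches the positive equilibrium of its class.

Our last example has no explicit diffusion. In the FA-1f model, $\Sigma=\{0,1\}$ and a parameter $p\in(0,1)$ is given. A site with at least one neighbor in state $1$ flips from $0$ to $1$ at rate $p$, and from $1$ to $0$ at rate $1-p$. All other sites are blocked.

**Corollary 5.1.** *Let $d\ge1$ and $0<p<1$. Let $\mu$ be any translation-invariant law that gives no mass to the configuration $\eta\equiv0$. Then the FA-1f process started from $\mu$ converges weakly to the Bernoulli product measure of density $p$.*

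*Proof.* The Bernoulli vector of density $p$ is balanced, and all charges are constant. The flips $10\to11\to01$ swap two adjacent sites, so the system is admissible. Almost every ergodic component of $\mu$ has a positive density of sites in state $1$, and therefore gives both states positive probability at time $1$. Apply Theorem 4.4 to each component and integrate. ∎
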